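\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{X^{\rm 2nd}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bh}{\mathbf{h}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{The second class particle at shocks without geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study the totally asymmetric simple exclusion process (TASEP) with a second class particle placed at a shock between densities $\lambda<\rho$. Ferrari and Nejjar proved that the rescaled trajectory of this particle converges to the difference of two independent processes. We give a short proof of their theorem. The two height functions that meet at the shock are coupled with independent copies whose minimum lies below theirs. Since the copies have the correct marginal laws, this inequality is asymptotically an equality, and independence follows. No geodesics are used, and the assumption on their end-points is removed.
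\end{abstract}

\section{Introduction}
In the totally asymmetric simple exclusion process (TASEP), each site of $\Z$ holds at most one particle, and a particle moves one site to the right at rate one whenever that site is vacant. We write $\eta_t(x)=1$ if $x$ is occupied at time $t$ and $\eta_t(x)=0$ otherwise; see~\cite{Li99} for background.

On large scales the particle density solves the Burgers equation
\begin{equation}
\partial_t\varrho+\partial_x\big(\varrho(1-\varrho)\big)=0,
\end{equation}
whose characteristics have speed $1-2\varrho$. Suppose that the initial density is $\lambda$ on the negative half-line and $\rho>\lambda$ on the positive one. Then the two families of characteristics collide along a shock of speed $v_s=1-\lambda-\rho$. On the lattice the shock is tracked by a second class particle, that is, by the single site $\X(t)$ at which two coupled configurations disagree.

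For Bernoulli initial data, $\X(t)$ inherits Gaussian fluctuations of order $t^{1/2}$ from the initial configuration~\cite{FF94}. For deterministic data with constant densities the order is $t^{1/3}$, and Ferrari, Ghosal and Nejjar~\cite{FGN19} identified the one-point limit as a difference of independent GOE Tracy--Widom variables. Ferrari and Nejjar~\cite{FN24} then found the limit process for a general class of initial data. They express $\X$ through two height functions $h^-$ and $\tilde h^+$, one for each side of the shock, and assume that each has a scaling limit. The main task is to show that the two limits are independent, although both functions are driven by the same Poisson clocks. Their method goes back to~\cite{FN15} and is also used in~\cite{Ne18,BF22,FG25}. Slow decorrelation moves the observation points away from the shock, and a localization of geodesics confines the relevant randomness to two disjoint regions of space-time. For particular initial data, the product structure has also been extracted from Fredholm determinants~\cite{QR20,Zh24}.

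In this paper we replace the localization by a coupling. Let $g^-$ and $g^+$ be copies of $h^-$ and $\tilde h^+$ with independent clocks. Let $h^-$ and $\tilde h^+$ follow, at each site, the clock of whichever copy is currently lower there. Then
\begin{equation}\label{eqIntro}
\min\{g^-,g^+\}\le\min\{h^-,\tilde h^+\}
\end{equation}
at all space-time points. Slightly to the left of the shock $g^-$ is the lower copy, so $g^-\le h^-$ there. Two ordered random variables with the same law are equal, and so $h^-$ is close to $g^-$. In the same way, $\tilde h^+$ is close to $g^+$ slightly to the right of the shock.

This gives Theorem~\ref{thmMain}, which contains the main theorem of~\cite{FN24} and uses only the last of its three assumptions. Backwards paths, their ordering and the localization estimate of~\cite{BF22} are not needed. The only quantitative input is a one-point bound for step initial conditions. We also derive the finite-time identity of~\cite{FN24} in a few lines. As an application, Corollary~\ref{corFlat} recovers the difference of two Airy$_1$ processes directly from the limit theorem for flat TASEP.

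The reduction to $h^-$ and $\tilde h^+$ is due to~\cite{FN24}, and the move away from the shock along characteristics is due to~\cite{FN15}. Slow decorrelation comes from~\cite{Fe08}, and we follow its proof in~\cite{CFP12}. Inequality~\eqref{eqIntro} is a height function analogue of a familiar property of additive particle systems in the sense of~\cite{Ha78}: the process started from a union of two sets is dominated by the union of two independent copies. We are not aware of an earlier use of it at shocks.

Section~\ref{sectFinite} contains the finite-time identity and Section~\ref{sectAsymptotics} the limit theorem. Appendix~\ref{AppFlat} states the known result on flat TASEP, which is used only for the corollary. Appendix~\ref{AppStep} gives the bound for step initial conditions.

\section{Distribution of the second class particle}\label{sectFinite}

\subsection{The model}
A height function is a map $f:\Z\to\Z$ with increments $\pm1$. It encodes a configuration $\eta$ by $f(x+1)-f(x)=1-2\eta(x)$. Let $\cP(x)$, $x\in\Z$, be independent Poisson processes of rate one, called clocks, which are independent of the initial data. When $\cP(x)$ rings at time $t$, the height at $x$ becomes
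\begin{equation}\label{eqRule}
f(x,t)=1+\min\{f(x-1,t_-),\,f(x+1,t_-)\},
\end{equation}
and the other heights stay the same. This raises a local minimum by $2$ and otherwise has no effect, so it describes a jump attempt from $x-1$ to $x$. In the \emph{basic coupling} all initial conditions use the same clocks. For $x\in\R$ we set $f(x,t)=f(\lceil x\rceil,t)$.

In a bounded time interval, almost surely, infinitely many sites in each direction see no ring. They cut $\Z$ into finite pieces, each with finitely many rings. Hence the evolution is well defined, and pathwise statements can be checked one ring at a time. Rule~\eqref{eqRule} makes sense for any real function on $\Z$. It is monotone, and it commutes with adding a constant and with taking the minimum of two functions. The evolution under the basic coupling therefore has these three properties too; compare~\cite{Se98}.

Let $\eta_0$ and $\tilde\eta_0$ agree outside the origin, with $\eta_0(0)=0$ and $\tilde\eta_0(0)=1$. Under the basic coupling, $\eta_t$ and $\tilde\eta_t$ differ at exactly one site $\X(t)$, see~\cite{Li99}. Let $h$ and $\tilde h$ be their height functions, with $h(0,0)=\tilde h(0,0)=0$. They agree at those sites far to the left where no clock has rung, so
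\begin{equation}\label{eqDiscrepancy}
h(x,t)-\tilde h(x,t)=2\cdot\mathbf 1_{\{x>\X(t)\}}.
\end{equation}
We include in the basic coupling two more height functions $h^-$ and $\tilde h^+$, whose initial values satisfy, for $x\in\Z$,
\begin{equation}\label{eqSplit}
\begin{aligned}
h^-(x,0)&\ge h(x,0),&&\text{with equality for }x\le0,\\
\tilde h^+(x,0)&\ge\tilde h(x,0),&&\text{with equality for }x\ge1.
\end{aligned}
\end{equation}
The choice in~\cite{FN24} is
\begin{equation}\label{eqStandard}
h^-(x,0)=|x|\ \text{ for }x\ge1,\qquad \tilde h^+(x,0)=|x|\ \text{ for }x\le0.
\end{equation}
Everything below holds for any choice satisfying~\eqref{eqSplit}.

\subsection{A finite-time identity}
For the choice~\eqref{eqStandard}, the following identity is Theorem~2.1 of~\cite{FN24}.

\begin{thm}\label{thmIdentity}
Almost surely, for all $x\in\R$ and $t\ge0$,
\begin{equation}
\X(t)\ge x\quad\Longleftrightarrow\quad h^-(x,t)\le\tilde h^+(x,t).
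\end{equation}
\end{thm}
\begin{proof}
We may take $x\in\Z$. At time $0$ we have $h^-=h=\tilde h\le\tilde h^+$ on $\{x\le0\}$ and $\tilde h^++2=\tilde h+2=h\le h^-$ on $\{x\ge1\}$. Thus
\begin{equation}\label{eqMin}
\tilde h=\min\{h^-,\tilde h^+\},\qquad h=\min\{h^-,\tilde h^++2\}
\end{equation}
at time $0$, and hence at all times. The two minima coincide at $(x,t)$ exactly when $h^-(x,t)\le\tilde h^+(x,t)$. By~\eqref{eqDiscrepancy}, they coincide exactly when $x\le\X(t)$.
\end{proof}

\section{Asymptotic results}\label{sectAsymptotics}

\subsection{Large time results}
Fix $0<\lambda<\rho<1$. The speeds of the characteristics are $\alpha_-=1-2\lambda$ and $\alpha_+=1-2\rho$, so that $\alpha_\pm=v_s\mp(\rho-\lambda)$. The macroscopic heights on the two sides are the linear functions
\begin{equation}
\bh^\pm(x,r)=\alpha_\pm x+\tfrac12(1-\alpha_\pm^2)\,r,
\end{equation}
and they satisfy
\begin{equation}\label{eqGap}
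\bh^-(x,r)-\bh^+(x,r)=2(\rho-\lambda)(x-v_sr).
\end{equation}
For a space-time point $P$, define the rescaled heights
\begin{equation}\label{eqZ}
Z^-_t(P)=\frac{\bh^-(P)-h^-(P)}{t^{1/3}},\qquad Z^+_t(P)=\frac{\bh^+(P)-\tilde h^+(P)}{t^{1/3}}.
\end{equation}
Points will be deterministic functions of $t$. We say that $P$ is \emph{near the shock} if both coordinates of $P-(v_st,t)$ are $\Or(t^{2/3})$. As $t\to\infty$, we write $\Rightarrow$ for convergence in distribution, and $U_t\approx V_t$ if $U_t-V_t\to0$ in probability.

The initial data may be random, in which case $h^-(\cdot,0)$ and $\tilde h^+(\cdot,0)$ are taken to be independent. We assume that there are real-valued processes $\cH^-$ and $\cH^+$ such that, for each sign separately:
\begin{itemize}
\item[(A)] \emph{Limit process at a fixed time}: $Z^\pm_t(v_st+ut^{2/3},t)\Rightarrow\cH^\pm(u)$, jointly for any finite set of $u\in\R$.
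\item[(B)] \emph{Constant one-point law}: $Z^\pm_t(P)\Rightarrow\cH^\pm(0)$ for every $P$ near the shock.
\end{itemize}

\begin{thm}\label{thmMain}
Assume {\rm(A)} and {\rm(B)}, and take $\cH^-$ and $\cH^+$ independent. Then
\begin{equation}\label{eqFdd}
\frac{\X(t+\tau t^{2/3})-v_s(t+\tau t^{2/3})}{t^{1/3}}\Rightarrow\frac{\cH^-((\lambda-\rho)\tau)-\cH^+((\rho-\lambda)\tau)}{2(\rho-\lambda)},
\end{equation}
jointly for any finite set of $\tau\in\R$. If $\cH^-(0)$ or $\cH^+(0)$ has a continuous distribution, then for all $\tau_k,s_k\in\R$, $1\le k\le m$,
\begin{equation}\label{eqMain}
\begin{aligned}
&\lim_{t\to\infty}\Pb\bigg(\bigcap_{k=1}^m\Big\{\X(t+\tau_kt^{2/3})\ge v_s(t+\tau_kt^{2/3})+s_kt^{1/3}\Big\}\bigg)\\
&\qquad=\Pb\bigg(\bigcap_{k=1}^m\Big\{\cH^-((\lambda-\rho)\tau_k)-\cH^+((\rho-\lambda)\tau_k)\ge2(\rho-\lambda)s_k\Big\}\bigg).
\end{aligned}
\end{equation}
\end{thm}

Theorem~3.2 of~\cite{FN24} asserts~\eqref{eqMain} for the choice~\eqref{eqStandard}, under three assumptions. Assumption~(a) prescribes the asymptotic slopes of $h(\cdot,0)$, and assumption~(b) controls the end-points of backwards geodesics. We need neither. Assumption~(c) requires that, as processes in $u$,
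\begin{equation}\label{eqC}
Z^\pm_t(v_st+ut^{2/3}+\alpha_\pm\theta,\,t+\theta)\Rightarrow\cH^\pm(u)\quad\text{whenever }|\theta|\le t^{\tilde\nu},
\end{equation}
where the exponent is used in the range $2/3<\tilde\nu<1$.

\begin{lem}
Condition~\eqref{eqC} implies {\rm(A)} and {\rm(B)}.
\end{lem}
\begin{proof}
The case $\theta=0$ is (A). For $P=(x,r)$ near the shock, put $\theta=(x-v_sr)/(\alpha_\pm-v_s)$ and $t'=r-\theta$. Then $P=(v_st'+\alpha_\pm\theta,\,t'+\theta)$, with $\theta=\Or(t^{2/3})$ and $t'/t\to1$. So (B) follows from~\eqref{eqC} with $u=0$ and with $t'$ in place of $t$.
\end{proof}

\begin{remark}
We have made two conventions of~\cite{FN24} explicit.

(i) Assumption~(c) includes a continuity requirement on the laws of $\cH^\pm$. We read it as the absence of atoms. This is what is needed, there as well as here, to pass to the limit for every value of $s_k$. Statement~\eqref{eqFdd} does not require it.

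(ii) For random initial data, the independence of the two halves is used in~\cite{FN24} when variables determined by disjoint space-time regions are taken to be independent. We use it only to pass from~\eqref{eqChain} to~\eqref{eqJoint}. Without it, \eqref{eqChain} still holds, with $W^-_t$ and $W^+_t$ conditionally independent given the initial data.
\end{remark}

The next statement covers the example of~\cite{FN24}, where particles start at $-\lfloor n/\lambda\rfloor$ for $n\ge1$ and at $-\lfloor n/\rho\rfloor$ for $n\le0$.

\begin{cor}\label{corFlat}
Let $h(\cdot,0)$ be deterministic, with $h(x,0)=\alpha_-x+\Or(1)$ for $x\le0$ and $h(x,0)=\alpha_+x+\Or(1)$ for $x\ge0$. Then~\eqref{eqFdd} and~\eqref{eqMain} hold with
\begin{equation}
\cH^\pm(u)=2^{4/3}\chi_\pm^{2/3}\,\mathcal A_1^\pm\big(2^{-5/3}\chi_\pm^{-1/3}u\big),
\end{equation}
where $\chi_-=\lambda(1-\lambda)$, $\chi_+=\rho(1-\rho)$, and $\mathcal A_1^-,\mathcal A_1^+$ are independent Airy$_1$ processes.
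\end{cor}

The proof of Theorem~\ref{thmMain} has two steps, a coupling and slow decorrelation. Both end with the following standard fact (compare Lemma~4.1 of~\cite{BC11}).

\begin{lem}\label{lemOrder}
Let $U_t$ and $V_t$ converge in distribution to the same real random variable. If $\Pb(U_t\ge V_t-\e)\to1$ for every $\e>0$, then $U_t\approx V_t$.
\end{lem}
\begin{proof}
The pairs $(U_t,V_t)$ are tight as $t\to\infty$. Any subsequential limit $(U,V)$ satisfies $U\ge V$ almost surely and $\E(\arctan U-\arctan V)=0$. Hence $U=V$ almost surely.
\end{proof}

\subsection{Coupling with independent height functions}
Let $\cP^-$ and $\cP^+$ be two independent families of clocks, independent of the initial data. Let $g^-$ start from $h^-(\cdot,0)$ and use $\cP^-$, and let $g^+$ start from $\tilde h^+(\cdot,0)$ and use $\cP^+$. Thus $g^-$ has the law of $h^-$, $g^+$ has the law of $\tilde h^+$, and the two are independent.

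\begin{prop}\label{propCoupling}
The clocks $\cP$ of the basic coupling can be constructed on the same probability space in such a way that, at all space-time points,
\begin{equation}\label{eqDomination}
\min\{g^-,g^+\}\le\min\{h^-,\tilde h^+\}.
\end{equation}
\end{prop}
\begin{proof}
Let $I_x(t)$ be the indicator of $g^-(x,t_-)\le g^+(x,t_-)$. We keep a ring of $\cP^-(x)$ at time $t$ if $I_x(t)=1$, and a ring of $\cP^+(x)$ at time $t$ if $I_x(t)=0$. Let $\cP(x)$ consist of the rings that are kept.

Consider the filtration generated by the initial data and by $\cP^\pm$. Each $I_x$ is predictable, so $\cP(x)$ has intensity $I_x+(1-I_x)=1$. No two of the $\cP(x)$ ring together. By the multivariate form of Watanabe's theorem~\cite[Chapter~II]{Br81}, point processes with these two properties are independent Poisson processes of rate one, independent of the initial $\sigma$-field. So we may use $\cP$ to drive $h,\tilde h,h^-,\tilde h^+$.

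Put $g=\min\{g^-,g^+\}$. By~\eqref{eqMin} we have $g=\tilde h$ at time $0$, and we must show that $g\le\tilde h$ is preserved by every ring of $\cP^-$ or $\cP^+$.

A discarded ring does not affect $\tilde h$. It does not affect $g$ either, since it can only raise a copy that is already at least as high as the other one at that site.

Now let a ring at $(x,t)$ be kept. Only heights at $x$ can change. As a minimum of two height functions, $g(\cdot,t)$ is $1$-Lipschitz. Therefore
\begin{equation}
g(x,t)\le1+\min_{y=x\pm1}g(y,t_-)\le1+\min_{y=x\pm1}\tilde h(y,t_-)=\tilde h(x,t).\qedhere
\end{equation}
\end{proof}

From now on we use this coupling. Define $W^-_t$ and $W^+_t$ as in~\eqref{eqZ}, with $g^-$ and $g^+$ in place of $h^-$ and $\tilde h^+$. The field $W^\pm_t$ has the same law as $Z^\pm_t$, so it satisfies (A) and (B).

\begin{prop}\label{propDecoupling}
Let $P=(x,r)$ be near the shock. If $(x-v_sr)/t^{1/3}\to\pm\infty$, then $Z^\pm_t(P)\approx W^\pm_t(P)$, with the same sign throughout.
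\end{prop}
\begin{proof}
Take the minus sign; the other case is symmetric. By~\eqref{eqGap},
\begin{equation}
\frac{g^-(P)-g^+(P)}{t^{1/3}}=2(\rho-\lambda)\frac{x-v_sr}{t^{1/3}}-W^-_t(P)+W^+_t(P).
\end{equation}
The last two terms are tight by (B), so $g^-(P)\le g^+(P)$ with probability tending to one. On this event~\eqref{eqDomination} gives $g^-(P)\le h^-(P)$, that is, $W^-_t(P)\ge Z^-_t(P)$. Both variables converge in distribution to $\cH^-(0)$, and Lemma~\ref{lemOrder} applies.
\end{proof}

\subsection{Slow decorrelation}
We need slow decorrelation only over times of order $t^{2/3}$. The argument is that of~\cite{CFP12}.

\begin{prop}\label{propSlow}
Fix a sign and $c>0$, and put $T=ct^{2/3}$. Let $P$ be near the shock and let $Q=P+(\alpha_\pm T+\Or(t^{1/3}),\,T)$. Then $Z^\pm_t(Q)\approx Z^\pm_t(P)$ and $W^\pm_t(Q)\approx W^\pm_t(P)$.
\end{prop}
\begin{proof}
We treat $Z^-_t$, as the other cases are the same. Rounding changes heights by $\Or(1)$, so we may write $P=(y,r)$ and $Q=(y+z,r+T)$ with $y,z\in\Z$. Since $h^-(\cdot,r)\le h^-(P)+|\cdot-y|$, monotonicity gives
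\begin{equation}
h^-(Q)\le h^-(P)+S,
\end{equation}
where $S$ is the height at $Q$ of the evolution started from $|\cdot-y|$ at time $r$. It has the law of $h^{\rm step}(z,T)$, where $h^{\rm step}(x,0)=|x|$. Moreover,
\begin{equation}
\frac{T^2+z^2}{2T}=\bh^-(z,T)+\frac{(z-\alpha_-T)^2}{2T}=\bh^-(Q)-\bh^-(P)+\Or(1).
\end{equation}
As $\sqrt T=\sqrt c\,t^{1/3}$, Lemma~\ref{lemStep} shows that $S\le\bh^-(Q)-\bh^-(P)+\e t^{1/3}$ with probability tending to one, for every $\e>0$. On this event $Z^-_t(Q)\ge Z^-_t(P)-\e$. We conclude by (B) and Lemma~\ref{lemOrder}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}
Fix $L>\max_k|\tau_k|$ and put $u_k^\pm=\pm(\rho-\lambda)\tau_k=(v_s-\alpha_\pm)\tau_k$. Consider the points
\begin{equation}
\begin{aligned}
A_k&=\big(v_s(t+\tau_kt^{2/3})+s_kt^{1/3},\ t+\tau_kt^{2/3}\big),\\
C_k^\pm&=\big(v_st+u_k^\pm t^{2/3},\ t\big),\\
B_k^\pm&=C_k^\pm-Lt^{2/3}(\alpha_\pm,1),
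\end{aligned}
\end{equation}
all of which are near the shock. We have
\begin{equation}
A_k-B_k^\pm=(L+\tau_k)t^{2/3}(\alpha_\pm,1)+(s_kt^{1/3},0),
\end{equation}
and the point $(x,r)=B_k^\pm$ satisfies $x-v_sr=\pm(\rho-\lambda)(L+\tau_k)t^{2/3}$. Applying Proposition~\ref{propSlow}, then Proposition~\ref{propDecoupling}, and then Proposition~\ref{propSlow} again, we get
\begin{equation}\label{eqChain}
Z^\pm_t(A_k)\approx Z^\pm_t(B_k^\pm)\approx W^\pm_t(B_k^\pm)\approx W^\pm_t(C_k^\pm).
\end{equation}
The fields $W^-_t$ and $W^+_t$ are independent and satisfy (A). Hence
\begin{equation}\label{eqJoint}
\big(Z^-_t(A_k),Z^+_t(A_k)\big)_{1\le k\le m}\Rightarrow\big(\cH^-(u_k^-),\cH^+(u_k^+)\big)_{1\le k\le m},
\end{equation}
with $\cH^-$ and $\cH^+$ independent.

By Theorem~\ref{thmIdentity} and~\eqref{eqGap}, the $k$th event on the left side of~\eqref{eqMain} equals
\begin{equation}
\big\{h^-(A_k)\le\tilde h^+(A_k)\big\}=\big\{Z^-_t(A_k)-Z^+_t(A_k)\ge2(\rho-\lambda)s_k\big\}.
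\end{equation}
So~\eqref{eqJoint} gives~\eqref{eqMain} whenever, for each $k$, the number $2(\rho-\lambda)s_k$ is not an atom of $\cH^-(u_k^-)-\cH^+(u_k^+)$. This proves~\eqref{eqFdd}. Finally, (A) and (B) show that $\cH^\pm(u)$ has the law of $\cH^\pm(0)$. If one of these two laws is continuous, then by independence the differences have no atoms, and~\eqref{eqMain} holds for all $s_k$.\qed

\subsection{Proof of Corollary~\ref{corFlat}}
We use the freedom in~\eqref{eqSplit} to make both height functions flat. Choose a height function $f$ with $f(x)=\alpha_-x+\Or(1)$ on $\Z$ and $f(x)=h(x,0)$ for $x\le0$, and set $h^-(\cdot,0)=\max\{f,h(\cdot,0)\}$. This height function satisfies~\eqref{eqSplit}. Since $\alpha_+<\alpha_-$, it equals $\alpha_-x+\Or(1)$ on all of $\Z$. In the same way we choose $\tilde h^+(x,0)=\alpha_+x+\Or(1)$.

For $y\in\Z$, the function $h^-(y+\cdot,0)-\alpha_-y$ differs from $h^-(\cdot,0)$ by at most a constant that does not depend on $y$. The evolution preserves this bound, and the law of the clocks is translation invariant. Thus a spatial shift leaves the law of the field $Z^-_t$ unchanged, up to an error $\Or(t^{-1/3})$ that is uniform in the shift. The same holds for $Z^+_t$.

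Shifting $(v_st,t)$ to $(\alpha_\pm t,t)$, we obtain (A) from Theorem~\ref{thmFlat}. Shifting a point $(x,r)$ near the shock to $(\alpha_\pm r,r)$, we obtain (B) from the same theorem, because $r/t\to1$. The one-point law of the Airy$_1$ process is a rescaled GOE Tracy--Widom law, which is continuous. Theorem~\ref{thmMain} now applies.\qed

\appendix

\section{The known limit for flat initial conditions}\label{AppFlat}
The Airy$_1$ process $\mathcal A_1$ was found as the limit of flat TASEP at density $1/2$ in~\cite{Sa05,BFPS07}. For general density, the following statement is a special case of the main theorem of~\cite{ACH24}, together with the fact that the KPZ fixed point started from the zero function is $2^{1/3}\mathcal A_1(2^{-2/3}\,\cdot)$ at time one~\cite{MQR21}.

\begin{thm}\label{thmFlat}
Let $\alpha\in(-1,1)$ and $\chi=(1-\alpha^2)/4$. Let $f$ be a TASEP height function with deterministic initial data $f(x,0)=\alpha x+\Or(1)$. Then, jointly for any finite set of $u\in\R$,
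\begin{equation}
\frac{\frac12(1+\alpha^2)t+\alpha ut^{2/3}-f(\alpha t+ut^{2/3},t)}{t^{1/3}}\Rightarrow2^{4/3}\chi^{2/3}\mathcal A_1\big(2^{-5/3}\chi^{-1/3}u\big).
\end{equation}
\end{thm}

\section{A one-point bound for step initial conditions}\label{AppStep}
The fluctuations of $h^{\rm step}$ at time $T$ are of order $T^{1/3}$~\cite{Jo00}. We need only the following weaker, one-sided statement.

\begin{lem}\label{lemStep}
For $a\in(0,1)$ and $\delta>0$,
\begin{equation}\label{eqStep}
\lim_{T\to\infty}\ \max_{z\in\Z,\,|z|\le aT}\Pb\Big(h^{\rm step}(z,T)\ge\frac{T^2+z^2}{2T}+\delta\sqrt T\Big)=0.
\end{equation}
\end{lem}
\begin{proof}
Let $G(p,q)$ be the time at which the $q$th particle from the right makes its $p$th jump. Then $h^{\rm step}(p-q,T)\ge p+q$ if and only if $G(p,q)\le T$. By Proposition~1.4 of~\cite{Jo00}, $G(p,q)$ has the law of the largest eigenvalue of the Laguerre unitary ensemble with parameters $p,q$. Theorem~2 of~\cite{LR10} then gives a constant $C$ such that, for all $p,q\ge1$ and $0<\e\le1$,
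\begin{equation}\label{eqLR}
\Pb\big(G(p,q)\le(1-\e)(\sqrt p+\sqrt q)^2\big)\le Ce^{-pq\e^3/C}.
\end{equation}
Let $\ell$ be the least integer with the parity of $z$ that is at least the threshold in~\eqref{eqStep}, and put $p=(\ell+z)/2$ and $q=(\ell-z)/2$. The event in~\eqref{eqStep} is then $\{G(p,q)\le T\}$. We have $p\ge(T+z)^2/(4T)$ and $q\ge(T-z)^2/(4T)$, so
\begin{equation}
\sqrt{pq}\ge\frac{T^2-z^2}{4T}\ge\frac{1-a^2}{4}\,T,\qquad(\sqrt p+\sqrt q)^2=\ell+2\sqrt{pq}\ge T+\delta\sqrt T.
\end{equation}
Apply~\eqref{eqLR} with $\e=\delta/(\sqrt T+\delta)$. The exponent $pq\e^3$ tends to infinity uniformly in $z$.
\end{proof}

\end{document}
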